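\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\id}{{\rm id}}
\newcommand{\p}{\partial}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\obs}[1]{\medskip\noindent{\bf Observation#1:\ }}
\newcommand{\QED}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Fragile and new elements in symplectomorphism groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\it
Let $G_\lambda$ be the group of smoothly trivial symplectomorphisms of a closed
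manifold $(M,\omega_\lambda)$, where $[\omega_\lambda]$ moves along a line.
Bu\c se proved that a persistent class in $\pi_k(\Aa_{\ell^+},\Aa_\ell)$, a
relative homotopy group of spaces of almost complex structures, gives either a
fragile element of $\pi_{k-2}G_\ell$ or a family of new elements of
$\pi_{k-1}G_{\ell+\epsilon}$. We give a short, self-contained proof. Moser's
argument replaces the groups $G_\lambda$ by open subsets of one fixed space, and
the dichotomy is then read off from a single exact sequence.
\end{abstract}

\section{Introduction}

Let $M$ be a closed manifold with a smooth family of symplectic forms
$\omega_\lambda$ whose cohomology classes move monotonically along a line. Put
$\Dd=\Diff_0(M)$ and $G_\lambda=\Symp(M,\omega_\lambda)\cap\Dd$, with the
$C^\infty$ topology. Given a value $\ell$ of the parameter, one would like to
know:
\begin{description}
\item[(1)] Which homotopy classes of $G_\ell$ die as soon as $\lambda$ exceeds
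$\ell$?
\item[(2)] Which classes are born at that moment?
\end{description}

Such classes have been found for ruled surfaces and for certain products
[Abreu--McDuff \cite{AM}, McDuff \cite{M}, L\^e--Ono \cite{LO}]. A standard tool
is Kronheimer's fibration \cite{K}
\[
G_\lambda\longrightarrow\Dd\longrightarrow\Ss_\lambda ,
\]
where $\Ss_\lambda$ consists of the forms joined to $\omega_\lambda$ by a path
of cohomologous symplectic forms. McDuff \cite{M} replaced its base by the space
$\Aa_\lambda$ of almost complex structures tamed by some element of
$\Ss_\lambda$. Bu\c se \cite{B} then showed, for arbitrary $M$, that a suitable
change in the topology of $\Aa_\lambda$ forces a class of type (1) or (2). Our
aim is to simplify the proof of her theorem.

\medskip
\noindent{\bf Outline of the methods}

In section {\bf 2} we consider the homotopy fiber $F_\lambda$ of an orbit map
$\Dd\to\Aa_\lambda$. The spaces $F_\lambda$ are open subsets of one fixed space,
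and we write down homotopy equivalences $G_\lambda\simeq F_\lambda$ that are
continuous in $\lambda$. To move a cycle from $F_\ell$ to $F_{\ell+\epsilon}$
one simply leaves it where it is. In section {\bf 3} we deduce the theorem from
the exact sequence of a triple.

The statement uses the following language from \cite{B}. Set
\[
\Aa_{\ell^+}=\{J\mid J\in\Aa_{\ell+\epsilon}\text{ for all sufficiently small }
\epsilon>0\},\qquad
\Aa_{[\ell,\ell+\epsilon]}=\bigcup_{0\le s\le\epsilon}\Aa_{\ell+s}.
\]
A class in $\pi_k(\Aa_{\ell^+},\Aa_\ell)$ is {\it persistent} if its image in
$\pi_k(\Aa_{[\ell,\ell+\epsilon]},\Aa_\ell)$ is nonzero for all small
$\epsilon>0$. An {\it extension} of a based map $\rho^0:S^j\to G_\ell$ is a
family of based maps $\rho^s:S^j\to G_{\ell+s}$, $0\le s\le s_0$, that is
jointly continuous as a map to $\Dd$. (An unbased family becomes based on
multiplying it by the inverse of its value at the base point.) An element of
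$\pi_jG_\ell$ is {\it fragile} if, for every extension $\rho^s$ of a
representative, $\rho^\epsilon$ is null-homotopic in $G_{\ell+\epsilon}$ for all
small $\epsilon>0$. A family $\eta_{\ell+\epsilon}\in\pi_jG_{\ell+\epsilon}$ is
{\it new} if there is no extension with $\eta_{\ell+\epsilon}=[\rho^\epsilon]$
for all small $\epsilon>0$.

\begin{theorem}[Bu\c se {\cite[Theorem 1.3]{B}}]\label{th:main}
Let $\beta_\ell\in\pi_k(\Aa_{\ell^+},\Aa_\ell)$ be persistent, $k\ge2$. Then
$\beta_\ell$ determines a canonical element $\theta_\ell\in\pi_{k-2}G_\ell$, and
exactly one of the following occurs.

{\bf A)} $\theta_\ell$ is nonzero and {\bf fragile}, and its image in
$\pi_{k-2}\Diff_0(M)$ is zero.

{\bf B)} $\theta_\ell=0$, and there are $\epsilon_\ell>0$ and a family of
{\bf new} elements
\[
0\ne\eta_{\ell+\epsilon}\in\pi_{k-1}G_{\ell+\epsilon},\qquad
0<\epsilon<\epsilon_\ell,
\]
associated with $\beta_\ell$. The germ of this family at $\epsilon=0$ is
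uniquely determined by $\beta_\ell$, modulo extensions of elements of
$\pi_{k-1}G_\ell$.
\end{theorem}

The last sentence makes precise the words ``uniquely associated'' in \cite{B}.
There $\eta$ is built by choosing preimages in exact sequences. Here there is
one such choice, a lift of $\beta_\ell$. The lift determines the germ, and
changing it has exactly the stated effect. We also prove a little more than
newness: no single member $\eta_{\ell+\epsilon}$ is the end of an extension.

The proof in \cite[\S4]{B}, the only one we know, starts from Kronheimer's
fibration and McDuff's equivalence $\Ss_\lambda\simeq\Aa_\lambda$. It proves
existence and uniqueness of extensions by two further Moser constructions, and
then follows $\beta_\ell$ through three exact sequences, in three cases. We
assume none of these results. Our only inputs are Moser's theorem and the exact
sequence of a triple, and our only case distinction is the one in the statement.
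We also prove a point that \cite{B} leaves implicit: a sphere or disc in
$\Aa_{\ell^+}$ lies in $\Aa_{\ell+\epsilon}$ for {\it all} small $\epsilon>0$,
although the definition gives this only one point at a time.

The description of $G_\lambda$ as the homotopy fiber of an orbit map is due to
McDuff \cite[\S2.1]{M}, whose work is the closest to ours. She uses it to
compare the groups of ruled surfaces, for which
$\Aa_\lambda\subset\Aa_{\lambda+\epsilon}$; see \cite{AGK,AKP} for later uses of
this circle of ideas. Contracting a space of almost complex structures in order
to map into a path space goes back to \cite{AM}. Lemma \ref{lm:cayley} is
S\'evennec's argument \cite{Au}, and correcting a diffeomorphism by a Moser
isotopy is standard and is used in \cite{B}. What we add is to make the
equivalence continuous in $\lambda$ when no inclusions are available, so that
the whole proof can take place in the homotopy fibers.

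\section{Paths of almost complex structures}\label{sec2}

\subsection{Definition and properties}

We use Moser's theorem in the following form \cite[\S3.2]{MS}. A smooth path
$\sigma_t$, $0\le t\le1$, of cohomologous symplectic forms determines an isotopy
$\psi_t$ with
\begin{equation}\label{moser}
\psi_0=\id,\qquad \psi_t^*\sigma_t=\sigma_0 .
\end{equation}
It is the flow of the vector field $X_t$ given by
$\iota_{X_t}\sigma_t=-d^*\Gamma\dot\sigma_t$, where $\Gamma$ is the Green
operator of a fixed metric. So it depends continuously on the path, and smoothly
on smooth parameters, and it is the identity if the path is constant.

Let $\Jj$ be the space of all almost complex structures on $M$, and let
$\Jj_\lambda$ consist of those tamed by $\omega_\lambda$, meaning that
$\omega_\lambda(v,Jv)>0$ for $v\ne0$. Taming is an open condition on the pair,
and a convex condition on the form. By (\ref{moser}),
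$\Aa_\lambda=\Dd\cdot\Jj_\lambda$. Hence $\Aa_\lambda$ is $\Dd$-invariant and
$\Aa_\ell\subset\Aa_{\ell^+}$. After acting by $\Dd$ we may assume that the base
point $J_0$ of $\Aa_\ell$ lies in $\Jj_\ell$. From now on $\lambda$ ranges over
an open interval $\Lambda\ni\ell$ on which $J_0\in\Jj_\lambda$.

\begin{lemma}\label{lm:cayley}
The map $J\mapsto S=(J+J_0)^{-1}(J-J_0)$ is a homeomorphism from $\Jj_\lambda$
onto a convex set of endomorphisms of $TM$.
\end{lemma}

\proof{} The sum $J+J_0$ is invertible since
$\omega_\lambda(v,(J+J_0)v)>0$ for $v\neq0$. The identities
$(J\pm J_0)J_0=\pm J(J\pm J_0)$ give $SJ_0=-J_0S$. Also
$1-S=2(J+J_0)^{-1}J_0$ is invertible and $J(1-S)=J_0(1+S)$. Thus
\begin{equation}\label{cayley}
SJ_0=-J_0S,\qquad
\omega_\lambda\big((1-S)v,\,J_0(1+S)v\big)>0\quad\text{for } v\ne0 .
\end{equation}
Conversely, if $S$ satisfies (\ref{cayley}), then $1-S$ is invertible, and
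$J_0(1+S)(1-S)^{-1}=(1-S)J_0(1-S)^{-1}$ is an element of $\Jj_\lambda$ that maps
to $S$. The set (\ref{cayley}) is convex because the expression in the
inequality is concave in $S$: its quadratic part is
$-\omega_\lambda(Sv,J_0Sv)\le0$.
\QED

Straight lines in $\Jj_\lambda$ will always refer to the coordinate $S$, which
does not depend on $\lambda$.

\begin{definition}
For a set $Y\subset\Jj$ containing the orbit $\Dd\cdot J_0$, let $F(Y)$ be the
space of pairs $f=(\phi,J_t)$, where $\phi\in\Dd$ and $J_t$, $0\le t\le1$, is a
continuous path in $Y$ from $J_0$ to $\phi_*J_0$. Its base point $*$ is the
identity with the constant path. Put $F_\lambda=F(\Aa_\lambda)$.

A {\bf $\lambda$-taming} of $f$ is a smooth path $\sigma_t$ of closed forms in
the class $[\omega_\lambda]$, from $\omega_\lambda$ to $\phi_*\omega_\lambda$,
such that $\sigma_t$ tames $J_t$ for every $t$.
\end{definition}

Thus $F(Y)$ is the homotopy fiber of the map $\Dd\to Y$,
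$\phi\mapsto\phi_*J_0$. It is a subspace of the metrizable space $F(\Jj)$. The
$\lambda$-tamings of a given $f$ form a convex set. Let $\Bb_\lambda\subset\Jj$
be the open set of structures tamed by some closed form in the class
$[\omega_\lambda]$.

\begin{lemma}\label{lm:tame}
{\bf i)} $F_\lambda=F(\Bb_\lambda)$, and this is the set of elements of $F(\Jj)$
that have a $\lambda$-taming.

{\bf ii)} The set $\Ff=\{(\lambda,f)\mid f\in F_\lambda\}$ is open in
$\Lambda\times F(\Jj)$. One can choose a $\lambda$-taming of $f$ continuously in
$(\lambda,f)\in\Ff$, so that it is constant in $t$ when $f=*$.

{\bf iii)} A compact set $K\subset F(\Aa_{\ell^+})$ lies in $F_{\ell+\epsilon}$
for all small $\epsilon>0$.
\end{lemma}

\proof{} {\bf (i)} Clearly $F_\lambda\subset F(\Bb_\lambda)$. If
$f\in F(\Bb_\lambda)$, then locally in $t$ a single form in the class
$[\omega_\lambda]$ tames $J_t$. Patch these forms by a partition of unity on
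$[0,1]$, using only $\omega_\lambda$ near $0$ and only $\phi_*\omega_\lambda$
near $1$. This gives a $\lambda$-taming. Finally, a $\lambda$-taming starts at
$\omega_\lambda$ and so stays in $\Ss_\lambda$. Hence any $f$ that has one lies
in $F_\lambda$.

{\bf (ii)} If $\sigma_t$ is a $\lambda$-taming of $f=(\phi,J_t)$, then
\begin{equation}\label{local}
\sigma_t+(1-t)(\omega_{\lambda'}-\omega_\lambda)
+t(\phi'_*\omega_{\lambda'}-\phi_*\omega_\lambda)
\end{equation}
is a $\lambda'$-taming of $f'=(\phi',J'_t)$ for all $(\lambda',f')$ near
$(\lambda,f)$. This proves openness and gives continuous local choices. Around
the points $(\lambda,*)$ start from $\sigma_t=\omega_\lambda$, and around other
points use neighborhoods that miss $\Lambda\times\{*\}$. Now patch by a
partition of unity on $\Ff$.

{\bf (iii)} The structures $J_t$ occurring in elements of $K$ form a compact set
$K'\subset\Aa_{\ell^+}$. Cover it by finitely many open sets
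$\Bb_{\ell+\epsilon_i}$ with $\epsilon_i>0$, and let
$0<\epsilon<\min_i\epsilon_i$. Each $J\in K'$ lies in some
$\Bb_{\ell+\epsilon_i}$, and also in some $\Bb_{\ell+\delta}$ with
$0<\delta<\epsilon$. Since the classes move along a line, a convex combination
of the two taming forms has class $[\omega_{\ell+\epsilon}]$. So
$K'\subset\Bb_{\ell+\epsilon}$, and (i) applies.
\QED

\subsection{A model for the symplectomorphism groups}

If $g\in G_\lambda$ then $g_*J_0\in\Jj_\lambda$, so we may define
\[
\kappa(g)=(g,\text{ the straight line from }J_0\text{ to }g_*J_0)\in F_\lambda .
\]
The formula does not involve $\lambda$, and $\kappa$ is continuous on
$\bigcup_\lambda G_\lambda\subset\Dd$.

In the other direction, let $f=(\phi,J_t)\in F_\lambda$. Take the taming
$\sigma_t$ chosen in Lemma \ref{lm:tame}(ii) and its Moser isotopy $\psi_t$, and
put
\[
\mu_\lambda(f)=\psi_1^{-1}\circ\phi .
\]
This lies in $G_\lambda$ because
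$\psi_1^*\phi_*\omega_\lambda=\psi_1^*\sigma_1=\omega_\lambda$. It is continuous
in $(\lambda,f)\in\Ff$, and $\mu_\lambda(*)=\id$.

\begin{proposition}\label{pr:model}
The maps $\kappa:G_\lambda\to F_\lambda$ and
$\mu_\lambda:F_\lambda\to G_\lambda$ are inverse based homotopy equivalences.
\end{proposition}

\proof{} The constant path $\omega_\lambda$ is a taming of $\kappa(g)$, and its
Moser isotopy is the identity. Deforming the chosen taming linearly to this one
therefore deforms $\mu_\lambda\kappa(g)$ to $g$ inside $G_\lambda$.

For the other composite, consider
\[
f^s=\big(\psi_s^{-1}\circ\phi,\ t\mapsto\psi_{st}^*J_t\big),\qquad 0\le s\le1 .
\]
These pairs lie in $F_\lambda$ because $\Aa_\lambda$ is $\Dd$-invariant. We have
$f^0=f$ and $f^1=(\mu_\lambda(f),\psi_t^*J_t)$. The path $\psi_t^*J_t$ is tamed
by $\psi_t^*\sigma_t=\omega_\lambda$, so it lies in $\Jj_\lambda$. Straightening
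it linearly, by Lemma \ref{lm:cayley}, deforms $f^1$ to $\kappa\mu_\lambda(f)$.
All these deformations are continuous in $g$ or $f$ and fix the base points.
\QED

\section{Homotopy groups of the symplectomorphism groups}\label{sec3}

All maps of spheres and all homotopies in this section are based.

\subsection{Extensions of cycles}

\begin{lemma}\label{lm:ext}
{\bf i)} For any $f:S^j\to F_\ell$, the maps $\mu_{\ell+s}f$, for small
$s\ge0$, form an extension of $\mu_\ell f$.

{\bf ii)} For any extension $\rho^s$ and all small $\epsilon>0$, the maps
$\kappa\rho^0$ and $\kappa\rho^\epsilon$ are homotopic in $F_{\ell+\epsilon}$.
\end{lemma}

\proof{} Since $\Ff$ is open and $S^j$ is compact, $f$ takes values in
$F_{\ell+s}$ for small $s$. This gives (i). For the same reason $\kappa\rho^s$
takes values in $F_{\ell+\epsilon}$ whenever $s$ and $\epsilon$ are both small.
So $\kappa\rho^s$, $0\le s\le\epsilon$, is the homotopy required in (ii).
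\QED

\subsection{The dichotomy}

Let $\Aa_\ell\subset Y\subset\Jj$. Turning the orbit map into an inclusion by
means of its mapping cylinder, we have the standard natural identification
$\pi_jF(Y)=\pi_{j+1}(Y,\Dd)$ for $j\ge0$. The homotopy sequence of the triple
$(Y,\Aa_\ell,\Dd)$ thus reads
\begin{equation}\label{seq}
\pi_{k-1}F_\ell\to\pi_{k-1}F(Y)\xrightarrow{\ q\ }\pi_k(Y,\Aa_\ell)
\xrightarrow{\ \p\ }\pi_{k-2}F_\ell\to\pi_{k-2}F(Y);
\end{equation}
see \cite[\S\S4.1, 4.3]{H}. It is exact and natural in $Y$, and its outer maps
are induced by inclusion. When $k=2$ the last two terms are pointed sets.

\medskip
\proof{ of Theorem \ref{th:main}} Take $Y=\Aa_{\ell^+}$ in (\ref{seq}), and use
Proposition \ref{pr:model} to define
\[
\theta_\ell=\kappa_*^{-1}(\p\beta_\ell)\in\pi_{k-2}G_\ell .
\]
A {\it lift} of $\beta_\ell$ is a map $f:S^{k-1}\to F(\Aa_{\ell^+})$ with
$q[f]=\beta_\ell$. By Lemma \ref{lm:tame}(iii), a lift defines classes
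\[
\eta_{\ell+\epsilon}=[\mu_{\ell+\epsilon}f]=\kappa_*^{-1}[f]
\in\pi_{k-1}G_{\ell+\epsilon}
\]
for all small $\epsilon>0$. These are the families {\it associated} with
$\beta_\ell$. By exactness, a lift exists if and only if $\theta_\ell=0$.

\medskip
\noindent{\bf Case A: $\theta_\ell\ne0$.} Let $\rho^0$ represent $\theta_\ell$.
By exactness, $\kappa\rho^0$ is null-homotopic in $F(\Aa_{\ell^+})$. Projecting
to the first component shows that $\rho^0$ is null-homotopic in $\Dd$. The
null-homotopy of $\kappa\rho^0$ has compact image, so by Lemma
\ref{lm:tame}(iii) it lies in $F_{\ell+\epsilon}$ for all small $\epsilon>0$.
For any extension $\rho^s$, Lemma \ref{lm:ext}(ii) now gives
$\kappa_*[\rho^\epsilon]=0$ in $\pi_{k-2}F_{\ell+\epsilon}$ for small
$\epsilon>0$. Hence $[\rho^\epsilon]=0$, and $\theta_\ell$ is fragile.

\medskip
\noindent{\bf Case B: $\theta_\ell=0$.} Choose a lift $f$. Choose
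$\epsilon_\ell$ so that, for $0<\epsilon<\epsilon_\ell$, the map $f$ takes
values in $F_{\ell+\epsilon}$ and the image of $\beta_\ell$ in
$\pi_k(\Aa_{[\ell,\ell+\epsilon]},\Aa_\ell)$ is nonzero. Suppose that
$\eta_{\ell+\epsilon}=[\rho^\epsilon]$ for one such $\epsilon$ and some
extension $\rho^s$, $0\le s\le\epsilon$. Then in
$F(\Aa_{[\ell,\ell+\epsilon]})$ we have
\[
f\simeq\kappa\mu_{\ell+\epsilon}f\simeq\kappa\rho^\epsilon\simeq\kappa\rho^0 ,
\]
the last homotopy being $\kappa\rho^s$. The map $\kappa\rho^0$ takes values in
$F_\ell$, so $q[f]=0$ in the sequence (\ref{seq}) for
$Y=\Aa_{[\ell,\ell+\epsilon]}$. By naturality this class is the image of
$\beta_\ell$, a contradiction. Thus the family is new. Taking $\rho^s\equiv\id$
shows that each $\eta_{\ell+\epsilon}$ is nonzero.

It remains to check uniqueness. By exactness, the lifts of $\beta_\ell$ are
precisely the maps $f'$ that are homotopic in $F(\Aa_{\ell^+})$ to a product
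$f\cdot h$ with $h:S^{k-1}\to F_\ell$. Such a homotopy lies in
$F_{\ell+\epsilon}$ for small $\epsilon>0$, so the family defined by $f'$ is
\[
\eta'_{\ell+\epsilon}=\eta_{\ell+\epsilon}+[\mu_{\ell+\epsilon}h].
\]
By Lemma \ref{lm:ext}(i) the last term is an extension of
$[\mu_\ell h]\in\pi_{k-1}G_\ell$.
\QED

\obs{ 1} The cycles $\mu_{\ell+\epsilon}f$ form a continuous family, and they
can be made smooth, as in the definitions of \cite{B}. Deform the
$\Dd$-component of $f$ to a smooth map by a homotopy $\phi^s$, appending
$s\mapsto\phi^s_*J_0$ to the paths. This is a homotopy in $F(\Aa_{\ell^+})$.
Then patch the tamings (\ref{local}) by a smooth partition of unity on
$(0,\epsilon_\ell)\times S^{k-1}$ instead of one on $\Ff$. The resulting cycles
are smooth in all variables, and their classes are unchanged because tamings
form a convex set.

\obs{ 2} For $k=1$ alternative A has no meaning, and one always gets new
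elements. Indeed $\Aa_\ell=\Dd\cdot\Jj_\ell$ is path connected, so $\beta_\ell$
is represented by a loop $J_t$. The point $(\id,J_t)$ is a lift, and the first
paragraph of Case B applies as written.

\medskip
Persistent classes are found in \cite{B} by means of parametric Gromov--Witten
invariants. That computation concerns the hypothesis of Theorem \ref{th:main},
and we neither use nor reprove it. For $M=S^2\times S^2\times X$ it provides a
persistent class of degree $4\ell-2$ for each integer $\ell\ge1$. The theorem
then gives a nonzero fragile element of $\pi_{4\ell-4}G_\ell$ or a family of new
elements of $\pi_{4\ell-3}G_{\ell+\epsilon}$.

\end{document}
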